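# Calabi–Yau 3-folds in Schubert varieties of Picard number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth complete intersection Calabi–Yau 3-folds in the Schubert varieties of all generalized Grassmannians and compute their topological invariants. They form exactly 33 deformation classes, of which 18 occur in minuscule Schubert varieties. For 3-folds of Picard number one, the classification covers complete intersections of ample divisors in every Schubert variety.

## 1. Introduction

Complete intersections in homogeneous spaces are a standard source of Calabi–Yau 3-folds. Miura [9] showed that singular Schubert varieties give more. He classified the smooth complete intersection Calabi–Yau 3-folds in minuscule Schubert varieties, and found an example of Picard number one and degree 33 in a Schubert variety $\Sigma$ of the Cayley plane. The Fourier–Mukai partner that he predicted has since been constructed [7]. Later work has treated zero loci of homogeneous vector bundles [1, 5, 6] and Hibi toric varieties [10].

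In this paper we remove the minuscule hypothesis. We allow every complex simple group $G$ and every maximal parabolic subgroup.

**Main results** (Propositions 3.1 and 4.1). *Let $X$ be a smooth Calabi–Yau 3-fold which is a complete intersection of ample divisors in a Schubert variety $V\subset G/P$. Assume that $V$ or $X$ has Picard number one. Then one of the following holds.*

1. *$h^{1,1}(X)=1$, and $X$ is deformation equivalent to one of Miura's twelve examples of Picard number one, to a sextic in $\mathbb P(1^4,2)$, or to a complete intersection in $LG(3,6)$, $OG(2,7)$ or the adjoint variety $G_2^{\rm ad}$.*
2. *$h^{1,1}(X)=2$ and $h^{2,1}(X)\in\{48,49,50,52,54,56,62,64,66,68,72,76,83\}$.*
3. *$h^{1,1}(X)=3$ and $h^{2,1}(X)\in\{47,61,81\}$.*

*The three cases contain exactly $16$, $14$ and $3$ deformation classes, listed in Table 1. Exactly $18$ of these occur in minuscule Schubert varieties.*

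The last statement corrects the total of 14 in [9], where two classes of Picard number two are counted instead of six. Three of the missing classes lie in products of projective spaces, which are mentioned in the proof there. The fourth, No. 18, lies in a cone and has no linear equation.

Many entries of Table 1 are known from other constructions, and we do not claim that the others are new as abstract manifolds. We do not treat the case where both $V$ and $X$ have higher Picard number.

The reduction to Gorenstein varieties of large index and the removal of cones follow [9]. That paper then uses Perrin's description of minuscule Schubert varieties by posets (see [11]). In its place we use graded inversion sets, as in [13], and we detect singularities by lines. For lines on Schubert varieties, see also [3].

Section 2 collects the facts on inversion sets and proves the singularity criterion. Section 3 gives the list. Section 4 computes the invariants and separates the deformation classes.

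## 2. Preliminaries

### 2.1. Inversion sets

Let $P=P_k$ be a maximal parabolic subgroup with fundamental weight $\lambda$. Let $V=X(w)$ with $w\in W^P$, and put $n=\dim V=\ell(w)$. We replace $G$ by the subgroup given by the support of $w$ whenever convenient.

Let $\Phi$ be the system of **coroots** of $G$. We call its elements roots and denote the simple ones by $\alpha_j$. In the simply laced case all roots count as long. Put $\langle\beta,x\rangle=2(\beta,x)/(x,x)$.

The *degree* $\deg\beta=\lambda(\beta)$ is the coefficient of $\alpha_k$ in $\beta$, and $\Phi_d$ is the set of roots of degree $d$. For $d\ge1$, we order $\Phi_d$ by addition of simple roots. It has a unique minimal element.

The *inversion set* $N=\{\beta>0\mid w\beta<0\}$ has $n$ elements. Inversion sets are exactly the sets of roots of positive degree which satisfy the following for every decomposition $\beta=\beta'+\beta''$ into positive roots.

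* **(I1)** If $\beta',\beta''\in N$, then $\beta\in N$.
* **(I2)** If $\beta\in N$, then $\beta'\in N$ or $\beta''\in N$.

Thus $N_d=N\cap\Phi_d$ is an order ideal. If some $\beta\in N$ has $q$ unordered decompositions, then $n\ge q+1$.

Passing from $u$ to a longer element $s_ju\in W^P$ adds one root, of degree $(u\lambda)(\alpha_j)$. Call $\beta\in N$ *removable* if $N\setminus\{\beta\}$ is an inversion set. Since inclusion of inversion sets is the weak order, we have:

* **(I3)** If $N'\subsetneq N$ is an inversion set, then $N\setminus N'$ contains a removable root.

The roots of $N$ not involving a given $\alpha_j$ form an inversion set. Hence every node of the support occurs in some removable root.

If $w=w's_k$ and $s_k$ does not occur in $w'$, then $V$ is the cone over the Schubert variety $X(w')$ of the Levi subgroup, embedded by the weight $s_k\lambda$. In this case $N=\{\alpha_k\}\cup s_kN(w')$. This is how we recognize cones.

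### 2.2. Divisors

We use the standard properties of Schubert varieties in [4, Chapters 2 and 3] and [8]. The variety $V$ is normal and arithmetically Cohen–Macaulay, with rational singularities. Its Picard group is generated by the hyperplane class $H$, and its class group is free on the Schubert divisors.

Call $\beta\in N$ *divisorial* if $D_\beta=X(ws_\beta)$ has codimension one in $V$. Removable roots are divisorial. By the Chevalley formula, the extremal coordinate of $w$ cuts out the divisor
$$\sum_{\beta\text{ divisorial}}(\deg\beta)\,D_\beta.\tag{2.1}$$

**Lemma 2.1** (cf. [8, 11]). *If $-K_V=iH$, then $\operatorname{ht}\beta+1\le i\deg\beta$ for all $\beta\in N$, with equality when $\beta$ is divisorial.*

*Proof.* The boundary divisors $Z_\beta$, $\beta\in N$, of a Bott–Samelson resolution form a basis of its Picard group. In this basis, $H=\sum(\deg\beta)Z_\beta$ and the anticanonical class is $\sum(\operatorname{ht}\beta+1)Z_\beta$. So $Z_\beta$ has discrepancy $i\deg\beta-\operatorname{ht}\beta-1$. This is zero if $Z_\beta$ is not contracted. It is always non-negative, since rational Gorenstein singularities are canonical. ∎

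A *complete intersection* means the zero scheme of as many sections of ample line bundles as its codimension. A Calabi–Yau 3-fold satisfies $K_X=0$ and $H^1(\mathcal O_X)=0$.

**Lemma 2.2.** *Let $X$ be a smooth complete intersection Calabi–Yau 3-fold for ample line bundles $L_1,\dots,L_{n-3}$ on a Schubert variety $V$, with $P$ arbitrary. Then $n\ge4$, $V$ is smooth in codimension three, and $-K_V=\sum L_j$. Moreover, $X$ is deformation equivalent to the general such complete intersection $X'$, and $\operatorname{Cl}V\cong\operatorname{Pic}X'$.*

*Proof.* We have $n\ge4$ because $V$ is rational. The variety $V$ is smooth along $X$, and $X$ meets every subvariety of dimension at least $n-3$. Hence $\dim\operatorname{Sing}V\le n-4$. The smooth complete intersections form a smooth family over an open subset of a vector space, so $X'$ is a Calabi–Yau deformation of $X$.

Ample line bundles on $V$ are base point free. By [12, Theorem 1], the class group of a normal projective variety of dimension at least four restricts isomorphically to a general member of an ample base point free linear system. Repeated application gives $\operatorname{Cl}V\cong\operatorname{Pic}X'$, and adjunction gives $K_V$. ∎

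For arbitrary $P$, the rank of $\operatorname{Pic}V$ is the number of nodes of the support of $w$ outside the Levi subgroup [8]. So under either hypothesis of Main results we may assume that $P$ is maximal.

### 2.3. Lines and singularities

Here $G$ is not of type $G_2$. For $x\in N_1$, let $\kappa(x)$ be the codimension of $X(ws_x)$ in $V$, and put
$$\Gamma(x)=\{\gamma\in N\mid\gamma-2x\in\Phi_0^+\}.$$
This set is empty if $x$ is long.

**Lemma 2.3.** *We have*
$$\kappa(x)=1+|\Gamma(x)|+\sum_{y\in N,\ y-x\in\Phi_0^+}\langle y,x\rangle.$$

*Proof.* The dimension of $X(ws_x)$ is the number of $\beta\in\Phi$ with $w\beta<0$ and $\deg s_x\beta>0$. Therefore $\kappa(x)=|A|-|B|$, where
$$A=\{\beta\in N\mid\deg\beta\le\langle\beta,x\rangle\},\qquad B=\{\beta\in\Phi^+\setminus N\mid\deg\beta<\langle\beta,x\rangle\}.$$
The root $x$ contributes $1$. Group the other roots into pairs $\{\beta,-s_x\beta\}$. A pair meeting $A\cup B$ has one of the forms
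$$\{x+\epsilon,-\epsilon\},\qquad\{2x+\epsilon,-\epsilon\},\qquad\{x+\epsilon,x-\epsilon\}\qquad(\epsilon\in\Phi_0),$$
with $\langle\beta,x\rangle=1,2,2$ respectively.

Consider the first two forms. If $\epsilon<0$, the first member lies in $A$ and the second in $B$, so they cancel. If $\epsilon>0$, the pair contributes $1$ when its first member lies in $N$, and $0$ otherwise.

In the third form take $\epsilon>0$. Then $x-\epsilon\in A$, and the pair contributes $2$ when $x+\epsilon\in N$, and $0$ otherwise. ∎

Call $x\in N_1$ a *fork* if exactly two elements of $N_1$ lie strictly above $x$, and both cover $x$.

**Lemma 2.4.** *Assume that $V$ is smooth in codimension three.*

1. *A maximal element $x$ of $N_1$ is divisorial if and only if $\Gamma(x)=\varnothing$. The set $\Gamma(x)$ cannot consist of a single divisorial root.*
2. *Let $x$ be a fork covered by divisorial roots $y,z$. Then $x$ is short. If $y,z$ are also short, then $\kappa(x)\ge4$.*

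*Proof.* The equivalence in (1) follows from Lemma 2.3.

The torus-stable curve from $w$ to $ws_x$ is a line in $V$. It meets the hyperplane section (2.1) transversally at $ws_x$. If $\kappa(x)\le3$, then $V$ is smooth at $ws_x$, and hence so is (2.1). In that case $ws_x$ lies on exactly one $D_\beta$, and $\deg\beta=1$.

On the other hand, suppose that $s_x\lambda-s_\beta\lambda$ is a positive multiple of a root $\delta\in\Phi^+\setminus N$. Then the reflection in $w\delta>0$ exchanges $ws_x\lambda$ and $ws_\beta\lambda$, and the former is the higher weight. So $ws_x\in X(ws_\beta)$.

If $x$ is maximal and $\Gamma(x)=\{\gamma\}$, then $\kappa(x)=2$. We can take $\beta=\gamma$ and $\delta=\gamma-x$. As $\deg\gamma=2$, the root $\gamma$ is not divisorial.

In (2), take $\delta=y-x$ if $x,y$ have the same length, and $\delta=2y-x$ if $x$ is long and $y$ is short. The latter root is outside $N$ because $y$ is maximal. Doing the same for $z$ gives $ws_x\in D_y\cap D_z$ whenever $x$ is long or all three roots are short. Then $\kappa(x)\ge4$. But $\kappa(x)=3$ for a long fork. ∎

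## 3. List of complete intersection Calabi–Yau 3-folds

We write $Y(d_1,\dots,d_r)$ for a general complete intersection of the indicated degrees, and $CY$ for the cone over $Y$ with a point as vertex. Products carry the Segre embedding. The varieties $\Sigma_j$ are defined in Section 3.1.

**Proposition 3.1.** *Up to deformation, the smooth complete intersection Calabi–Yau 3-folds in Schubert varieties of Picard number one are those of Table 1. The minuscule Schubert varieties give Nos. 1–12 and 17–22.*

| No. | $X$ | $h^{1,1}$ | $H^3$ | $c_2\cdot H$ | $\chi$ |
|---|---|---|---|---|---|
| 1 | $\mathbb P^4(5)$ | 1 | 5 | 50 | −200 |
| 2 | $\mathbb P^5(2,4)$ | 1 | 8 | 56 | −176 |
| 3 | $\mathbb P^5(3^2)$ | 1 | 9 | 54 | −144 |
| 4 | $\mathbb P^6(2^2,3)$ | 1 | 12 | 60 | −144 |
| 5 | $\mathbb P^7(2^4)$ | 1 | 16 | 64 | −128 |
| 6 | $G(2,5)(1^2,3)$ | 1 | 15 | 66 | −150 |
| 7 | $G(2,5)(1,2^2)$ | 1 | 20 | 68 | −120 |
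| 8 | $OG(5,10)(1^6,2)$ | 1 | 24 | 72 | −116 |
| 9 | $G(2,6)(1^4,2)$ | 1 | 28 | 76 | −116 |
| 10 | $\Sigma(1^9)$ | 1 | 33 | 78 | −102 |
| 11 | $G(2,7)(1^7)$ | 1 | 42 | 84 | −98 |
| 12 | $G(3,6)(1^6)$ | 1 | 42 | 84 | −96 |
| 13 | $(Cv_2\mathbb P^3)(3)$ | 1 | 3 | 42 | −204 |
| 14 | $LG(3,6)(1^2,2)$ | 1 | 32 | 80 | −116 |
| 15 | $G_2^{\rm ad}(1,2)$ | 1 | 36 | 84 | −120 |
| 16 | $OG(2,7)(1^4)$ | 1 | 56 | 92 | −92 |
| 17 | $(\mathbb P^2\times\mathbb P^2)(3)$ | 2 | 18 | 72 | −162 |
| 18 | $C(\mathbb P^2\times\mathbb P^2)(2^2)$ | 2 | 24 | 72 | −120 |
| 19 | $(\mathbb P^3\times\mathbb P^3)(1^2,2)$ | 2 | 40 | 88 | −128 |
| 20 | $(\mathbb P^4\times\mathbb P^4)(1^5)$ | 2 | 70 | 100 | −100 |
| 21 | $\Sigma_1(1^5)$ | 2 | 56 | 92 | −94 |
| 22 | $\Sigma_2(1^4,2)$ | 2 | 32 | 80 | −120 |
| 23 | $(\mathbb P^2\times Q^3)(1,2)$ | 2 | 40 | 88 | −124 |
| 24 | $(\mathbb P^3\times Q^4)(1^4)$ | 2 | 70 | 100 | −96 |
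| 25 | $\Sigma_3(1^8)$ | 2 | 55 | 94 | −108 |
| 26 | $\Sigma_4(1,2)$ | 2 | 48 | 96 | −140 |
| 27 | $\Sigma_5(1^2,2)$ | 2 | 52 | 100 | −148 |
| 28 | $\Sigma_6(1,2)$ | 2 | 44 | 92 | −132 |
| 29 | $\Sigma_7(1^4)$ | 2 | 84 | 108 | −104 |
| 30 | $\Sigma_8(1^4)$ | 2 | 71 | 98 | −92 |
| 31 | $C((\mathbb P^1)^3)(3)$ | 3 | 18 | 72 | −156 |
| 32 | $\Sigma_9(1^2,2)$ | 3 | 36 | 84 | −116 |
| 33 | $\Sigma_{10}(1^5)$ | 3 | 56 | 92 | −88 |

**Table 1.** Here $H$ is the hyperplane class, except in No. 13. That entry is the sextic in $\mathbb P(1^4,2)$, and there $H$ is half the hyperplane class.

### 3.1. The ambient varieties

The varieties $\Sigma$, $\Sigma_1$ and $\Sigma_2$ appear in [9]. We describe each $\Sigma_j$ together with a resolution $Z$. We write $\mathbb P(\mathcal E)$ for the bundle of rank one quotients, whose tautological class will be $H$.

Let $\Sigma_1\subset G(3,7)$ and $\Sigma_8\subset IG(3,8)$ be defined by $\dim(U\cap F)\ge2$. Here $\dim F=4$, and $F$ is Lagrangian in the second case. Choosing a plane in $U\cap F$ gives $Z=\mathbb P(\mathcal E)$ over $G(2,4)$, with
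$$\mathcal E=\mathcal Q\oplus\mathcal O(1)^3\qquad\text{and}\qquad\mathcal E=\mathcal Q\oplus\mathcal Q(1)$$
respectively, where $\mathcal Q$ is the universal quotient bundle. The resolution is an isomorphism outside $\{U\subset F\}\cong\mathbb P^3$.

For $l=5,6$, fix an isotropic subspace $F\subset\mathbb C^{2l}$ of dimension $l-2$, and put
$$\Sigma_{l+4}=\{U\in OG(2,2l)\mid U\subset F^\perp,\ U\cap F\ne0\}.$$
Choose a line in $U\cap F$ and an isotropic $(l-1)$-space containing $U+F$. This gives $Z=\mathbb P(\Omega_{\mathbb P^{l-3}}(2)\oplus\mathcal O(1,1,1))$ over $\mathbb P^{l-3}\times\mathbb P^1\times\mathbb P^1$. The resolution is an isomorphism outside $G(2,F)$.

The remaining varieties are $X(s_{j_t}\cdots s_{j_1}w_0)$. Here $(j_1,\dots,j_t)$ is the string of nodes shown below, in the numbering of [2] for $G$, and $M=X(w_0)$ is the homogeneous space of the complementary subdiagram.

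| | $G/P$ | string | $M$ | twists $\nu$ | $\delta$ |
|---|---|---|---|---|---|
| $\Sigma_2$ | $D_6/P_6$ | $2,1$ | $Q^6$ | $0^4,1^4$ | 1 |
| $\Sigma_3$ | $E_8/P_1$ | $6,7,8$ | $Q^8$ | $0^5,1^5$ | 1 |
| $\Sigma_4$ | $C_4/P_4$ | $2,1$ | $Q^3$ | $0^2,1,2^2$ | 2 |
| $\Sigma_5$ | $C_5/P_4$ | $3,2,1$ | $\mathbb P^3$ | $0,1^2,2$ | – |
| $\Sigma_6$ | $B_4/P_3$ | $2,1$ | $Q^3$ | $0,1^3,2$ | 2 |
| $\Sigma_7$ | $D_6/P_4$ | $3,2,1$ | $Q^4$ | $0,1^4,2$ | 2 |

The weight vectors in the span of $M$ are highest weight vectors for the group $SL_{t+1}$ of the string, with the listed weights $\nu\omega_1$. Hence $\Sigma_j=SL_{t+1}\cdot M$ is the image of
$$Z=\Big\{\Big([v],\big[\textstyle\sum_\nu m_\nu\otimes v^\nu\big]\Big)\ \Big|\ [v]\in\mathbb P^t,\ \big[\sum_\nu m_\nu\big]\in M\Big\}.$$
For $\Sigma_5$, this is $\mathbb P(\bigoplus\mathcal O(\nu))$. In the other cases it is a divisor of class $2H-\delta h$ in that bundle, where $h$ is the hyperplane class of $\mathbb P^t$. The resolution is an isomorphism outside the locus where $m_\nu=0$ for all $\nu>0$. This locus is $\mathbb P^3$, $\mathbb P^4$, $\mathbb P^1$ in the first three cases, and a point in the others.

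Thus every $\Sigma_j$ is smooth in codimension three. Computing $K_Z$ gives $-K_{\Sigma_j}=iH$, where for $j=1,\dots,10$
$$(n,i)=(8,5),(8,6),(11,8),(5,3),(6,4),(5,3),(7,4),(7,4),(6,4),(8,5).$$

**Proposition 3.2.** *Suppose that $V$ contains a smooth complete intersection Calabi–Yau 3-fold. Then $V$ is a linear space, a quadric, $Cv_2\mathbb P^3$, $C((\mathbb P^1)^3)$, or a complete intersection of hyperplanes in an iterated cone over one of*
$$G(2,5),\ G(2,6),\ G(2,7),\ G(3,6),\ OG(5,10),\ LG(3,6),\ OG(2,7),\ G_2^{\rm ad},\ \Sigma,\ \Sigma_1,\dots,\Sigma_{10},$$
$$\mathbb P^a\times\mathbb P^a\ (a=2,3,4),\quad\mathbb P^2\times Q^3,\quad\mathbb P^3\times Q^4,\quad v_2\mathbb P^5,\quad v_2\mathbb P^7.$$
*The numbers of hyperplanes and of cone operations may be zero, and $Q^4$ may have rank five.*

We prove this in Sections 3.2–3.4, after three preliminary observations.

**Lemma 3.3.** *A Schubert variety of $IG(2,2l)$ or $F_4/P_4$ is a minuscule Schubert variety or a hyperplane section of one.*

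*Proof.* These spaces are smooth hyperplane sections $M'=\{\varphi=0\}$ of $M=G(2,2l)$ and $M=E_6/P_1$. Choose compatible Borel subgroups and put $d=\frac12\dim M$. The form $\varphi$ is a combination, with non-zero coefficients, of the extremal coordinates of length $d$. The torus-fixed points of $M'$ are the remaining fixed points $v$ of $M$. Each Schubert cell of $M'$ is therefore the intersection of $M'$ with a cell of $M$.

We have $X(v)\subset M'$ exactly when $\ell(v)<d$. If $\ell(v)>d$, no boundary divisor of $X(v)$ lies in $M'$, so $X(v)\cap M'$ is irreducible. Since $d\varphi\neq0$ at $v$, a torus-stable line joins $v$ to a point of length $d$. This line lies in $X(v)$ and is transversal to $M'$. Hence the intersection is reduced. ∎

Next, Lemma 2.2 gives $-K_V=iH$ and $4\le n\le i+3$. Put $I=N_1$. A *level* of $I$ is the set of its elements of one height. The *excess* $e(I)$ is $|I|$ minus the number of levels. If some root of degree one is divisorial, Lemma 2.1 shows that $I$ has $i-1$ levels. Then
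$$e(I)+|N\setminus I|\le4.\tag{3.1}$$
If all maximal elements of $I$ are divisorial, then $I$ is *pure*: they all have the same height.

Finally, a pure Young diagram without forks and with $e\le4$ is, up to transposition, one of
$$\text{a row},\quad 2\times b\ (2\le b\le5),\quad3\times3,\quad(p,1^{p-1})\ (p=3,4,5),\quad(4,2,2).\tag{3.2}$$
Indeed, an $a\times b$ rectangle has $e=(a-1)(b-1)$. Two corners $(a,b+d)$ and $(a+d,b)$ must have $d\ge2$, and they generate a diagram with $e=(a-1)(b+d-1)+db$. Three corners force $e>4$.

### 3.2. Simply laced types

By Lemma 2.4, $I$ is pure and has no fork. We first determine $I$.

If $I$ is a chain, it is the inversion set of a linear space. Otherwise let $x_0$ be its lowest element with several covers in $I$. Then $x_0$ is the sum of the simple roots along a path from $k$, and its covers add neighbours of the other end of the path. We work in the subdiagram on which $I$ is supported.

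**Case 1: $x_0=\alpha_k$ has three covers.** Then $\Phi_1$ is a product of three chains. Write its elements as monomials in $a,b,c$. The ideal $\{1,a,b,c\}$ gives $C((\mathbb P^1)^3)$.

Suppose there is a third level. One of the chains has only two elements, so by purity this level contains a mixed monomial, say $ab$. The roots $ab$ and $c$ add up to a root. Hence $N\ne I$ and $e\le3$.

Up to symmetry, the third level is then $\{ab,ac\}$ or $\{ab,c^2\}$. It is the last level, since its elements have no common cover in $I$. In the first case $a$ is a fork. In the second case $ab$ and $c^2$ also add up to a root, contradicting (3.1).

**Case 2: $x_0=\alpha_k$ has two covers.** If the support has type $A$, then (3.2) gives a Grassmannian, a cone over $\mathbb P^a\times\mathbb P^a$, or $\Sigma_1$.

Otherwise there is a trivalent node at distance $s\ge1$ from $k$. Then $\Phi_1=\{0<1<\cdots\}\times\Psi$, where $\Psi$ begins with a chain $0<\cdots<s$ followed by two incomparable elements $g,g'$. The ideal $I$ contains $(1,0)$, $(0,g)$ and $(0,g')$.

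Number the levels from zero. By purity, levels $1,\dots,s$ have at least two elements, and level $s+1$ has at least three. Level $s+2$ is not a single element, since a common upper bound of the three elements above has level at least $s+3$. The level sizes are therefore as follows.

* $(1,2,3)$ or $(1,2,2,3)$. Since $(0,s)$ is not a fork, $(1,s)\in I$. We obtain $\Sigma_9$ and $\Sigma_{10}$.
* $(1,2,4)$. Then $(1,0)$ is a fork, which is impossible.
* $(1,2,3,2,\dots)$. Here $e=4$, so $N=I$. As $(1,g)$ and $(0,g')$ add up to a root, $(1,g)\notin I$. Likewise $(1,g')\notin I$. Also $(2,1)\notin I$, since level 2 has only three elements. So level 3 is $\{(3,0),(0,g\vee g')\}$, and it is the last. We obtain $C(\mathbb P^3\times Q^4)$.

**Case 3: $x_0\ne\alpha_k$.** The support has three legs, of lengths $t$ and $p\le q$, and $k$ is the end of the first. If $p=q=1$, we obtain a quadric. Below, $\langle\cdots\rangle$ denotes a generated order ideal.

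Suppose $p\ge2$. Then $t=1$ and $p=2$, and $\Phi_1$ consists of partitions with at most three rows. We have $3,111\in I$.

If $21\notin I$, then $111$ is maximal, and $I=\langle3,111\rangle$ gives the double cone over $\mathbb P^2\times\mathbb P^2$. If $21\in I$, there is a further level because $2$ is not a fork. It is $\{4,211\}$ or $\{31,211\}$. In the second case $311\in I$, because $21$ is not a fork. Neither ideal extends further with $e\le4$. We obtain $C\Sigma_1$ and $CG(3,6)$.

Suppose $p=1<q$. For $t=2$, the elements of $\Phi_1$ are labelled by strict partitions, with $x_0=2$. For $t=1$, the part above $x_0$ is obtained by keeping the partitions with at most two parts. For $t\ge3$, it is obtained by adding elements, all lying at or above one new cover of $321$.

The level after $\{3,21\}$ is $\{4,31\}$, and it is not the last, because $3$ is not a fork. Purity leaves five choices for the next level. The table lists all pure continuations with $e\le4$ and no fork.

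| next level | $I$ | iterated cone over |
|---|---|---|
| $41$ | $\langle41\rangle$ | $G(2,5)$ |
| $5,41$ | $\langle51\rangle$, $\langle61\rangle$ | $G(2,6)$, $G(2,7)$ |
| $5,32$ | $\langle5,32\rangle$, $\langle6,321\rangle$ | $\Sigma_2$, $\Sigma_3$ |
| $41,32$ | $\langle42\rangle$, $\langle43\rangle$, $\langle421\rangle$ | the Schubert divisor of $OG(5,10)$, $OG(5,10)$, $\Sigma$ |
| $5,41,32$ | none | |

In the second row the following level is $\{51\}$ or $\{6,51\}$. In the fourth it is $\{42\}$ or $\{42,321\}$. Each of these two-element levels must be followed by its join, to avoid a fork. In the last row $e=4$ and the three elements have no common cover, so $4$ is a fork.

In all cases $I$ is the inversion set of a variety allowed by Proposition 3.2.

**The case $N\ne I$.** By (I3) there is a removable root $\beta$ of degree at least two. In a simply laced system, a positive root of height $q$ has $q-1$ decompositions. Hence
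$$i\deg\beta-1=\operatorname{ht}\beta\le n\le i+3.$$
Since $I$ has at least two levels, $i\ge3$. So $\deg\beta=2$, $i\in\{3,4\}$ and $n\le7$. Roots of degree at least three have height greater than seven, so $N=I\cup N_2$.

The minimal root $\gamma$ of $\Phi_2$ lies in $N$. As its height is at most seven, it is the highest root of a subdiagram $D_4$ or $D_5$ whose second node is $k$. Applying (I2) to $\gamma$ leaves three possibilities.

* The subdiagram is $D_5$. Then $n=7$, $i=4$, $I$ is the inversion set of $\Sigma_9$, and $N_2=\{\gamma\}$.
* The subdiagram is $D_4$ and $I\supset\{1,a,b,c\}$. By Case 1 equality holds, so $i=3$ and $N_2=\{\gamma\}$.
* The subdiagram is $D_4$ and $I\supset\{1,a,b,ab\}$. Then $i=4$ and $\operatorname{ht}\beta=7$, so $|N_2|=3$ and $|I|=4$. Starting from the quadric $Q^4$ defined by $I$, the only three successive steps of degree two run along the leg $c$. Thus $V=\Sigma_7$.

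In the first two cases $w=s_js_as_bs_cs_ju_0$, where $j$ is the trivalent node, $a,b,c$ are its neighbours, and $u_0$ is $s_1s_2$ or the identity. Put $u=s_cs_ju_0$, which has length $n-3$.

Since $s_j$ fixes $u\lambda$, torus-stable curves in $V$ join $u$ to the four points $s_au$, $s_bu$, $s_js_au$ and $s_js_bu$. There are $n-3$ more such curves through $u$ in $X(u)$. Hence $V$ is singular along $X(u)$, a contradiction.

### 3.3. Types $B$ and $C$

The spinor variety of $B_l$ has the same Schubert varieties as that of $D_{l+1}$. So let $G/P$ be $IG(k,2l)$, or $OG(k,2l+1)$ with $k<l$, and assume that $w$ has full support. Put $r=l-k$. Let $m=2r+1$ in the symplectic case and $m=2r$ in the orthogonal case.

Put $\eta_a=\varepsilon_{k+1-a}$ for $1\le a\le k$. Let $\zeta_1,\dots,\zeta_m$ be the sequence
$$-\varepsilon_{k+1},\dots,-\varepsilon_l,\ (0),\ \varepsilon_l,\dots,\varepsilon_{k+1},$$
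with $0$ present only in the symplectic case. Then:

* $\Phi_1$ consists of the cells $(a,b)=\eta_a+\zeta_b$, of height $a+b-1$.
* $\Phi_2$ consists of the roots $\gamma_{aa'}=\eta_a+\eta_{a'}$, of height $a+a'+m-1$. Here $a<a'$ in the symplectic case and $a\le a'$ in the orthogonal case.

Thus $I$ is a Young diagram $\mu$. By (I1) and (I2), $N_2$ contains every $\gamma_{aa'}$ with $\mu_a+\mu_{a'}>m$, and none with $\mu_a+\mu_{a'}<m$.

Call a maximal element $\gamma_{aa'}$ of $N_2$ *free* if $\mu_a+\mu_{a'}=m$. Free roots are removable. Lemma 2.1 gives
$$2i=(a+\mu_a)+(a'+\mu_{a'})\ \text{ if $\gamma_{aa'}$ is free},\qquad i\ge a+\mu_a\ \text{ if }\mu_a>0.\tag{3.3}$$

In the symplectic case, $V$ is the intersection of $IG(k,2l)$ with a Schubert variety of $G(k,2l)$. Row $a$ of the diagram of the latter has length $\mu_a$ plus the number of roots of $N_2$ involving $\eta_a$. So $V$ is a Schubert variety of type $A$ if $N_2=\varnothing$. In the orthogonal case, full support forces $N_2\ne\varnothing$. We therefore assume $N_2\neq\varnothing$.

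**Case $m=1$.** Here $\mu=(1^p)$. If there is no free root, then $V=LG(p,2p)$, and $4\le n\le i+3$ gives $p=3$.

A free root $\gamma_{aa'}$ satisfies $a\le p<a'$, $2i=a+a'+1$ and $n\ge aa'-\binom a2$. For $a\ge2$, the bound $n\le i+3$ leaves only $\gamma_{23}$ with $p=2$. This contradicts Lemma 2.4(1) for the cell $(2,1)$.

So $a=1$, $a'=2i-2$ and $n=a'+\binom p2$. If $p=1$, then $a'\in\{4,6,8\}$ and $V=Cv_2\mathbb P^{a'-1}$. If $p\ge2$, the cell $(p,1)$ is divisorial, so $i=p+1$. This forces $p=2$ and $V=\Sigma_4$.

**Case $m\ge2$.** By Lemma 3.3 we may assume $k\ge3$ in the symplectic case.

*Every corner of $\mu$ is divisorial.* Suppose that $\Gamma(x)\ne\varnothing$ for a corner $x=(a,\mu_a)$. In the orthogonal case this means $\mu_a=r$ and $\Gamma(x)=\{\gamma_{aa}\}$, with $\gamma_{aa}$ free.

In the symplectic case it means $\mu_a=r+1$ and $\gamma_{aa'}\in N$ for some $a'>a$. Take $a'$ maximal. Then $\mu_{a'}=r\ge1$ and $\gamma_{aa'}$ is free, so (3.3) gives $a'=a+1$. Both cases contradict Lemma 2.4(1). Hence $\mu$ is pure and (3.1) holds.

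*There is no fork.* A fork $x=(a,b)$ is short by Lemma 2.4(2). In the orthogonal case all cells are short. If $b=r$, the two covers contribute $0$ and $1$ in Lemma 2.3, and $\Gamma(x)=\{\gamma_{aa}\}$. If $b\ne r$, each contributes $1$, and $\Gamma(x)=\varnothing$ by the preceding step. So $\kappa(x)=3$, which is impossible.

In the symplectic case $b=r+1$, so $e\ge r+1$ and $|N_2|\le2$. As $\gamma_{a,a+1}\in N$, we get $a=1$ and $i=r+3$. If $\mu_3>0$, purity gives $e\ge2r+1$. Then $r=1$, $\mu=(3,2,1)$ and $\gamma_{13}\in N$, contradicting (3.1). If $\mu_3=0$, then $k\ge3$ forces $\gamma_{13}$ to be free with $r=1$, contradicting (3.3).

So $\mu$ appears in (3.2), with $e\le3$.

*Suppose that some $\gamma_{aa'}$ is free.* If $\mu_{a'}>0$, then (3.3) shows that rows $a$ and $a'$ end in corners. They are distinct, because corners have empty $\Gamma$. So $\mu=(p,1^{p-1})$, $a'=p$ and $m=p+1$. Now $e=p-1$ and $|N_2|\ge p-1$, so $p=3$. But then $m$ is even and $|N_2|\ge3$, contradicting (3.1).

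Hence $\mu_{a'}=0$, $\mu_a=m$ and $a'\ge i\ge m+1$. This gives $|N_2|\ge3$ and $e\le1$. The square $2\times2$ would have $m=2$, $i=4$ and $|N_2|\ge4$, which is excluded. So $\mu=(m)$ and $a'=m+1$. By (3.1), $m=3$ or $2$, and $V=\Sigma_5$ or $\Sigma_6$.

*Suppose that no root is free.* Then $N_2=\{\gamma_{aa'}\mid\mu_a+\mu_{a'}>m\}$, and $\mu$ is not a column.

* A row gives a quadric.
* Any other rectangle has two rows, by (3.1). We are then in the orthogonal case with $|N_2|=3$. So $\mu=2\times2$, $m=2$ and $V=OG(2,7)$.
* For a hook $(p,1^{p-1})$ with $p=m$, (3.1) gives $p=3$ and $V=\Sigma_8$.
* For a hook with $p<m$, we have $N_2=\{\gamma_{11}\}$ and $(p,m)=(3,4)$ or $(4,6)$. Then $V$ is the cone over $\mathbb P^2\times Q^3$, or over $\mathbb P^3\times Q^4$ with $Q^4$ of rank five.

### 3.4. Types $G_2$ and $F_4$

In type $G_2$, a Schubert variety of dimension at least four is $Q^5$, $G_2^{\rm ad}$, or a hyperplane section of one of them.

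In type $F_4$ assume that $w$ has full support. Number the nodes so that $\alpha_1,\alpha_2$ are long in $\Phi$. The non-simple positive roots are
$$1100,\ 0110,\ 0011,\ 1110,\ 0120,\ 0111,\ 1120,\ 1111,\ 0121,\ 1220,$$
$$1121,\ 0122,\ 1221,\ 1122,\ 1231,\ 1222,\ 1232,\ 1242,\ 1342,\ 2342.$$
The roots $1242$, $1231$, $1232$, $2342$ have $5,6,7,7$ decompositions respectively. Lemma 3.3 covers $k=1$.

**Case $k=2$.** Some root of $N$ involves $\alpha_4$, so $i\ge4$ by Lemma 2.1. A removable root of degree at least two must then be $1231$, $1222$ or $2342$ with $i=4$, or $1242$ with $i=5$. Each contradicts $n\le i+3$:

* $2342$ gives $n\ge8$.
* $1242$ gives $|N_2|=6$, and the decompositions of $1220$ give $|I|\ge3$.
* $1231$ or $1222$ gives $|N_2|\ge3$. As $I$ has no root of height four, the decompositions $1221=0121+1100$, $1231=0111+1120$ and $1222=0111+1111$ give $1100,0111\in I$. The long root $1100$ is not maximal, since $i\ne3$. So $|I|\ge5$.

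Hence all removable roots have degree one, and $I$ has full support. It follows that
$$I\supset\{0100,0110,1100,1110,0111\},\qquad N_2\supset\{1220,1221\}.$$
By (3.1), the only possible further root is $1111$, which would force $1222\in N$. So both inclusions are equalities. Now $0110$ is a fork covered by short divisorial roots, and Lemma 2.3 gives $\kappa=3$. This contradicts Lemma 2.4(2).

**Case $k=3$.** If all removable roots have degree one, then $1110,0011\in I$. By (I1), $N_2$ contains $0120,1120,1220,0121,1121$, contradicting (3.1).

So some removable root has degree at least two. It is not $1222$, which would give $i=4$ and $|N_2|=9$. For the other roots Lemma 2.1 gives $i\le3$. Thus $n\le6$, $I\subset\{0010,0110,0011\}$ and $N_3=\varnothing$.

If $1242\in N$, then $N$ consists of this root and one summand from each of its five decompositions. It is then removable, contradicting Lemma 2.1. So $N=I\cup N_2$, and full support gives $1120\in N$.

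If $1120$ were maximal in $N_2$, it would be removable, again contradicting Lemma 2.1. Also $1121\notin N$, since $1121+0121=1242$. Hence $1220\in N$, and
$$N\supset\{0010,0110,0120,1120,1220\}.$$
The sixth root involves $\alpha_4$, so it is removable and equals $0011$ or $0121$. The first violates (I1), and the second violates Lemma 2.1.

**Case $k=4$.** Here $\Phi_2$ is a chain with heights $5,\dots,11$. Put $t=|N_2|$. Full support gives $t\ge2$, since $1122=0011+1111$.

If the top element of $N_2$ is removable, then $2i=t+5$, so $t\ge3$. From $1222=0111+1111$ we get $|I|\ge3$. If $t>3$, then $1232=1111+0121$ gives $|I|\ge4$ and $n>i+3$. So $t=3$, $i=4$ and $I=\{0001,0011,0111\}$.

Otherwise the top element is a sum of two elements of $I$. Then $1111\in I$ and (3.1) holds. If $0121\in I$, then $e\ge1$ and $t\ge4$, which is impossible. So $I=\{0001,0011,0111,1111\}$ and $t=3$.

These two inversion sets define the cones over the Schubert divisor of $LG(3,6)$ and over $LG(3,6)$. This proves Proposition 3.2. ∎

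### 3.5. Proof of Proposition 3.1

Linear spaces and quadrics give Nos. 1–5. The cones $Cv_2\mathbb P^3$ and $C((\mathbb P^1)^3)$ give Nos. 13 and 31.

In the remaining cases we may deform $X$ to a general complete intersection in an iterated cone over a variety $Y$ listed in Proposition 3.2. Write $-K_Y=i_YH$ and $c=\dim Y+1-i_Y$. The degrees of the equations satisfy $\sum(d_j-1)=4-c$. Each general linear equation removes one cone operation.

If all cone operations are removed, $X$ is a complete intersection in $Y$, and Table 1 lists all possible degrees. The varieties $v_2\mathbb P^5$ and $v_2\mathbb P^7$ give Nos. 2 and 5. Both ranks of $Q^4$ give smooth complete intersections of the same multidegrees in $\mathbb P^3\times\mathbb P^5$, hence the same class.

If a cone operation remains, then so do at most $4-c$ equations, so $\dim Y+c\le6$. Only $Y=\mathbb P^2\times\mathbb P^2$ satisfies this, and it gives No. 18.

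Conversely, every entry is a smooth Calabi–Yau 3-fold, by Bertini's theorem, adjunction and the arithmetic Cohen–Macaulay property. The cones over $\mathbb P^a\times\mathbb P^a$, $\mathbb P^2\times Q^3$, $\mathbb P^3\times Q^4$, $(\mathbb P^1)^3$ and $v_2\mathbb P^3$ are Schubert varieties in $G(a+1,2a+2)$, $B_5/P_3$, $D_7/P_4$, $D_4/P_2$ and $C_4/P_4$ respectively. So every entry occurs.

For minuscule varieties we may assume that $\Phi$ is simply laced and $\Phi_2=\varnothing$. In Section 3.2 this excludes exactly $\Sigma_3$, $\Sigma_7$, $\Sigma_9$, $\Sigma_{10}$ and the cones over $(\mathbb P^1)^3$ and $\mathbb P^3\times Q^4$. The remaining varieties give Nos. 1–12 and 17–22. ∎

## 4. Topological invariants

**Proposition 4.1.** *The invariants of the 3-folds in Table 1 are as listed, and $h^{2,1}=h^{1,1}-\chi/2$. No two entries are deformation equivalent.*

*Proof.* By Lemma 2.2, $h^{1,1}(X)$ is the rank of $\operatorname{Cl}V$. A cone has the class group of its base. The resolutions of $\Sigma_1,\dots,\Sigma_8$ are small and have Picard number two. Those of $\Sigma_9$ and $\Sigma_{10}$ have Picard number four and one exceptional divisor. Together with [9] for $\Sigma$, this gives $h^{1,1}$.

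The other invariants are classical for Nos. 1–5, 13 and 20. For Nos. 6–12, 14–17 and 19 they are in [5, Table 1].

For the rest, put $p_j=j!\operatorname{ch}_j(T_X)$. Since $c_1(X)=0$, we have
$$c_2(X)=-\tfrac12p_2,\qquad\chi(X)=\tfrac13p_3.$$
A general $X\subset\Sigma_j$ avoids the image of the exceptional locus, so it is a complete intersection in $Z\subset\mathbb P(\mathcal E)$. Let $Y$ be the base of this bundle, and let $\xi$ run over the Chern roots of $\mathcal E$. The Euler and normal sequences give
$$p_j=j!\operatorname{ch}_j(T_Y)+\sum_\xi(H-\xi)^j-(2H-\delta h)^j-\sum_a(d_aH)^j,\tag{4.1}$$
where the third term occurs only for quadric bundles.

Let $h$ be the hyperplane class of $Y$, or of its first factor, and put $\sigma=c_2(\mathcal Q)$ on $G(2,4)$. The push-forward of $H^{\operatorname{rk}\mathcal E-1+j}$ to $Y$ is the degree $j$ part of $c(\mathcal E^*)^{-1}$. This gives the following intersection numbers on $X$.

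| ambient variety | $H^3$ | $H^2h$ | $Hh^2$ | $h^3$ |
|---|---|---|---|---|
| $\Sigma_1$ | 56 | 35 | 19 | 8 |
| $\Sigma_2$ | 32 | 14 | 4 | 0 |
| $\Sigma_3$ | 55 | 25 | 9 | 2 |
| $\Sigma_4$ | 48 | 16 | 4 | 0 |
| $\Sigma_5$ | 52 | 22 | 8 | 2 |
| $\Sigma_6$ | 44 | 16 | 4 | 0 |
| $\Sigma_7$ | 84 | 32 | 10 | 2 |
| $\Sigma_8$ | 71 | 40 | 20 | 8 |
| $\Sigma_9$ | 36 | 16 | 4 | 0 |
| $\Sigma_{10}$ | 56 | 28 | 10 | 2 |

For $\Sigma_1$ and $\Sigma_8$ we also have $H\sigma=9$ and $h\sigma=4$. For $\Sigma_9$ and $\Sigma_{10}$, the exceptional divisor has class $H-c_1(\mathcal O(1,1,1))$, which vanishes on $X$.

Substitution in (4.1) gives the entries of Table 1. For example, for $\Sigma_3(1^8)\subset E_8/P_1$,
$$p_j=4h^j+5H^j+5(H-h)^j-(2H-h)^j-8H^j.$$
Hence $p_2H=36+275+70-129-440=-188$ and $p_3=8+275+25-192-440=-324$. So $c_2\cdot H=94$ and $\chi=-108$.

In Nos. 18, 23 and 24, let $a,b$ be the hyperplane classes of the two factors, so that $H=a+b$ on $X$. For $j=2,3$ we have:

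| No. | $p_j$ | $(a^3,a^2b,ab^2,b^3)$ |
|---|---|---|
| 18 | $3a^j+3b^j+H^j-2(2H)^j$ | $(0,4,4,0)$ |
| 23 | $3a^j+5b^j-(2b)^j-H^j-(2H)^j$ | $(0,4,8,4)$ |
| 24 | $4a^j+6b^j-(2b)^j-4H^j$ | $(2,8,12,8)$ |

In No. 31 we have $H^3=18$ and $p_j=H^j-(3H)^j$ for $j=2,3$. These formulas give the remaining entries.

It remains to separate the classes. When $h^{1,1}=1$, the class $H$ generates the Picard group, and the sixteen pairs $(H^3,\chi)$ are distinct. Among the other entries, only Nos. 18 and 22 have the same pair $(h^{1,1},\chi)$.

For No. 18, Lemma 2.2 shows that $a$ and $b$ generate $H^2(X,\mathbb Z)$. Every cube $(xa+yb)^3=12xy(x+y)$ is divisible by $24$. No. 22 has $H^3=32$, so the two cubic forms are not isomorphic. ∎
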